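\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Brick}{\mathsf{B}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator*{\Res}{Res}

\title{Counting acyclic multitriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the acyclic $k$-triangulations of a convex polygon, and more generally the faces of each dimension of the brick polytope whose vertices they index.
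We then determine the asymptotics of the face polynomial for fixed~$k$, and show that the generating function of acyclic $k$-triangulations is not D-finite for any~$k \ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

The triangulations of a convex $(n+2)$-gon are counted by the Catalan number.
They are the vertices of the associahedron, whose faces are counted by the Kirkman--Cayley numbers.
A $k$-triangulation of a convex $(n+2k)$-gon is a maximal set of diagonals among which no $k+1$ cross pairwise.
J.~Jonsson~\cite{Jonsson} showed that $k$-triangulations are counted by a Hankel determinant of Catalan numbers.

This paper deals with the polytopal side of this picture.
V.~Pilaud and F.~Santos~\cite{PilaudSantos} associated to $k$-triangulations a brick polytope~$\Brick_{k,n}$ of dimension~$n-1$, which is an associahedron for~$k = 1$.
Its vertices are the acyclic $k$-triangulations, meaning those whose contact graph has no directed cycle.
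V.~Pilaud~\cite{Pilaud} proved that they form a lattice quotient of the weak order and index the basis of a Hopf algebra generalizing that of binary trees.
Their number has been tabulated for small parameters, but to our knowledge neither a formula nor the rate of growth was known for~$k \ge 2$.
The facts that we need from these papers are gathered in Section~\ref{sec:preliminaries}.

We solve this enumeration problem, together with its extension to faces of all dimensions.
Fix~$k \ge 1$.
Let~$F_n(t) := \sum_F t^{\dim F}$, where $F$ ranges over the non-empty faces of~$\Brick_{k,n}$, and set~$F_0(t) := 1$.
Thus~$a_n := F_n(0)$ is the number of acyclic $k$-triangulations of the $(n+2k)$-gon.
In Section~\ref{sec:faces}, we show that
\begin{itemize}
\item the vertices of~$\Brick_{k,n}$ are encoded by the inversion sequences which increase by at most~$k$ at each step (Section~\ref{subsec:vertices}),
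\item its faces are encoded by the same sequences with some marked ascents (Section~\ref{subsec:faces}),
\item each polynomial~$F_n(t)$ is an explicit combination of the previous ones (Section~\ref{subsec:recurrence}).
\end{itemize}
To state the last point, cut a set of integers~$A$ between any two consecutive elements which differ by more than~$k$, and denote by~$c(A)$ the number of parts, with~$c(\varnothing) = 0$.

\begin{theoremA}
\label{thm:A}
For any~$k, n \ge 1$, we have
\[
\sum_{A \subseteq [n]} (-1)^{c(A)} \, t^{|A|-c(A)} \, F_{n-|A|}(t) = 0.
\]
In particular, with the convention that~$\binom{p}{q} = 0$ unless~$0 \le q \le p$,
\[
a_n = \sum_{j = 1}^n (-1)^{j-1} \binom{n-k(j-1)}{j} a_{n-j} = \det \left[ \binom{j-k(j-i)}{j-i+1} \right]_{1 \le i,j \le n}.
\]
\end{theoremA}

In Section~\ref{sec:asymptotics}, we turn this recurrence into a functional equation and derive the following estimate.

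\begin{theoremA}
\label{thm:B}
For any~$k \ge 1$ and any real~$t > -1$, there is a constant~$\gamma_k(t) > 0$ such that
\[
F_n(t) \sim \gamma_k(t) \, \mu_k(t)^n \, n^{-3/2}
\qquad\text{where}\qquad
\mu_k(t) := \min_{u > 1} \frac{(1+t) u^{k+1} - tu}{u-1}.
\]
In particular, the number of acyclic $k$-triangulations of the $(n+2k)$-gon satisfies
\[
a_n \sim \gamma_k(0) \left( \frac{(k+1)^{k+1}}{k^k} \right)^{\!n} n^{-3/2}.
\]
\end{theoremA}

The growth rate of acyclic $k$-triangulations is thus less than~$e(k+1)$, whereas that of all $k$-triangulations is~$4^k$.
Up to a constant factor, $a_n$ behaves like the Fuss--Catalan number~$\frac{1}{kn+1}\binom{(k+1)n}{n}$, and one could hope for a formula of a similar shape.
We show in Section~\ref{sec:nature} that there is none.
Recall that a power series is D-finite if it satisfies a non-trivial linear differential equation with polynomial coefficients.

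\begin{theoremA}
\label{thm:C}
For any~$k \ge 2$, the series~$\sum_{n \ge 0} a_n y^n$ is not D-finite.
Hence it is not algebraic, and the numbers~$a_n$ satisfy no linear recurrence of bounded order with polynomial coefficients.
\end{theoremA}

The closest earlier enumeration concerns different objects.
For~$k = 2$, our recurrence for~$a_n$ is the one found by J.~Yang and L.~Zhang~\cite{YangZhang} for the rooted tandem duplication trees with~$n+1$ leaves, whose asymptotics were determined by O.~Gascuel, M.~Hendy, A.~Jean-Marie and R.~McLachlan~\cite{GHJM}.
Theorem~\ref{thm:A} thus shows that these trees are equinumerous with acyclic $2$-triangulations, and the case~$(k,t) = (2,0)$ of Theorem~\ref{thm:B} then also follows from their work.

As for the methods, counting the faces of a quotient fan by descents is due to N.~Reading~\cite{Reading-fans}, and Theorem~\ref{thm:A} is an inversion formula in the manner of P.~Cartier and D.~Foata~\cite{CartierFoata}.
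The continuation argument of Section~\ref{sec:nature} is a variant of the iterated kernel method~\cite{JPR, MishnaRechnitzer}, in which we propagate zeros rather than poles.
We combine it with the theory of $G$-functions, which was used for a similar purpose in~\cite{BRS}.

\section{Preliminaries on multitriangulations}
\label{sec:preliminaries}

\subsection{Acyclic multitriangulations}

Fix a convex $(n+2k)$-gon with cyclically labeled vertices.
Its $k$-triangulations are in bijection with the reduced pipe dreams with $n+2k$ pipes whose permutation fixes the first~$k$ and the last~$k$ pipes and reverses the other~$n$, see~\cite{PilaudPocchiola, Stump}.
We label these $n$ middle pipes by~$[n]$.
The \defn{contact graph} of a $k$-triangulation is the directed multigraph on~$[n]$ in which each contact between two middle pipes gives an arc, directed towards the pipe lying southeast.
The $k$-triangulation is \defn{acyclic} if this graph has no directed cycle.

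\subsection{Twist congruence and brick polytope}

We write the permutations of~$\fS_n$ as words, so that the cover relations of the weak order are~$UacV \lessdot UcaV$ with~$a < c$.
A congruence \defn{contracts} a cover relation if its two endpoints are equivalent.
We only use multitriangulations through the following statement.

\begin{theorem}[\cite{PilaudSantos, Pilaud}]
\label{thm:known}
The sets of linear extensions of the contact graphs of the acyclic $k$-triangulations are the classes of a lattice congruence of the weak order on~$\fS_n$, called the \defn{$k$-twist congruence}.
Moreover,
\begin{enumerate}[(i)]
\item a cover relation~$UacV \lessdot UcaV$ is contracted if and only if $U$ contains at least~$k$ letters~$b$ with~$a < b < c$,
\item the maximal cones of the normal fan of the brick polytope~$\Brick_{k,n}$ are obtained by gluing the chambers~$\{x_{\pi(1)} \le \dots \le x_{\pi(n)}\}$ over each class,
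\item the graph of~$\Brick_{k,n}$, oriented by a suitable linear functional, is the Hasse diagram of the quotient lattice.
\end{enumerate}
\end{theorem}

Permutations are read in the opposite direction in~\cite{Pilaud}.
We follow the convention of~\cite{BCCP}, where the congruence and its rewriting rule are extended to the pipe dreams of any permutation.

We call a permutation \defn{minimal} if it is the smallest element of its class.
We need two general properties of congruences of finite lattices, see~\cite{Reading-chapter}.
First, the classes are intervals, so that $\pi$ is minimal if and only if no cover relation~$\pi' \lessdot \pi$ is contracted.
Second, if $\pi$ is minimal, then the quotient map is a bijection from the elements covered by~$\pi$ to the classes covered by the class of~$\pi$.

\begin{example}
\label{exm:associahedron1}
For~$k = 1$, the contact graph of a triangulation is its dual binary tree.
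All triangulations are then acyclic, the quotient is the Tamari lattice, and $\Brick_{1,n}$ is an associahedron.
For~$k \ge n-1$, nothing is contracted and $\Brick_{k,n}$ is a permutahedron.
\end{example}

\section{Faces of the brick polytope}
\label{sec:faces}

In this section, we encode the vertices (Section~\ref{subsec:vertices}) and the faces (Section~\ref{subsec:faces}) of~$\Brick_{k,n}$ by integer sequences, and we prove Theorem~\ref{thm:A} (Section~\ref{subsec:recurrence}).

\subsection{Vertices and slow sequences}
\label{subsec:vertices}

\begin{definition}
A sequence~$d = (d_1, \dots, d_n)$ of non-negative integers is \defn{slow} if~$d_{i+1} \le d_i + k$ for all~$i < n$.
It is an \defn{inversion sequence} if~$d_i < i$ for all~$i$.
An \defn{ascent} of~$d$ is an index~$i < n$ with~$d_i < d_{i+1}$, and $\asc(d)$ denotes the number of ascents.
\end{definition}

The \defn{code} of a permutation~$\pi \in \fS_n$ is the sequence~$d_i := \#\{j < i \mid \pi(j) > \pi(i)\}$.
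It gives the classical bijection from permutations to inversion sequences.

\begin{proposition}
\label{prop:vertices}
A permutation is minimal if and only if its code is slow.
Moreover, the descents of a permutation are the ascents of its code.
\end{proposition}

\begin{proof}
If~$\pi(i) < \pi(i+1)$, then~$d_{i+1} \le d_i$.
If~$\pi(i) > \pi(i+1)$, then
\[
d_{i+1} - d_i = 1 + \#\{j < i \mid \pi(i+1) < \pi(j) < \pi(i)\}.
\]
This proves the second claim.
By Theorem~\ref{thm:known}\,(i), the cover relation given by a descent~$i$ is contracted if and only if~$d_{i+1} - d_i > k$, which proves the first.
\end{proof}

\subsection{Faces and marked ascents}
\label{subsec:faces}

Define~$H_n(z) := \sum_d z^{\asc(d)}$, where $d$ ranges over the slow inversion sequences of length~$n$.

\begin{proposition}
\label{prop:faces}
The $j$-dimensional faces of~$\Brick_{k,n}$ are in bijection with the slow inversion sequences of length~$n$ with $j$ marked ascents.
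In other words, $F_n(t) = H_n(1+t)$.
\end{proposition}

\begin{proof}
The argument applies to any quotient fan~\cite{Reading-fans}, and we include it for completeness.
Write~$v(\sigma)$ for the vertex of~$\Brick_{k,n}$ given by the class of a permutation~$\sigma$, and~$s_i$ for the transposition~$(i \; i+1)$.
Each face has a unique top vertex for the orientation of Theorem~\ref{thm:known}\,(iii).
Fix a minimal permutation~$\pi$.
The edges going down from~$v(\pi)$ are the segments~$E_i := [v(\pi s_i), v(\pi)]$ for the descents~$i$ of~$\pi$.
By Theorem~\ref{thm:known}\,(ii), the edge~$E_i$ is parallel to~$e_{\pi(i)} - e_{\pi(i+1)}$, so these edges have linearly independent directions.

Let~$J$ be a set of descents of~$\pi$.
Choose a linear functional~$x$ such that~$x_{\pi(i)} = x_{\pi(i+1)}$ for~$i \in J$ and~$x_{\pi(i)} < x_{\pi(i+1)}$ for~$i \notin J$, and let~$F_J$ be the face of~$\Brick_{k,n}$ maximizing~$x$.
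Its vertices are the~$v(\sigma)$ for~$\sigma$ in the coset~$\pi \langle s_i \mid i \in J \rangle$.
As $\pi$ is the largest element of this coset, $v(\pi)$ is the top vertex of~$F_J$.
The face~$F_J$ contains~$E_i$ for all~$i \in J$.
Its dimension is at most~$|J|$, since its normal cone contains a cone of codimension~$|J|$.
Hence~$\dim F_J = |J|$, and $F_J$ contains no edge~$E_i$ with~$i \notin J$.

Conversely, a face with top vertex~$v(\pi)$ is determined by its edges at this vertex.
These are the~$E_i$ for~$i$ in some set~$J$ of descents, so the face is~$F_J$.
We conclude by Proposition~\ref{prop:vertices}.
\end{proof}

\subsection{Recurrence}
\label{subsec:recurrence}

We can now prove our first main result.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For~$\pi \in \fS_n$ and~$0 < i < n$, define
\[
w_i(\pi) :=
\begin{cases}
1 & \text{if $i$ is not a descent of~$\pi$,} \\
1+t & \text{if $i$ is a descent whose cover relation is not contracted,} \\
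0 & \text{if $i$ is a descent whose cover relation is contracted.}
\end{cases}
\]
Propositions~\ref{prop:vertices} and~\ref{prop:faces} give~$F_n(t) = \sum_{\pi \in \fS_n} \prod_i w_i(\pi)$.
We expand each term with the telescoping identity
\[
\prod_{0 < i < n} w_i = \sum_{m = 0}^{n-1} \; \prod_{0 < i < m} w_i \prod_{m < i < n} (w_i - 1).
\]
Fix~$m$ and the non-empty set~$A := \{\pi(m+1), \dots, \pi(n)\}$.
The last product vanishes unless the letters of~$A$ appear in decreasing order.
In that case, if~$a < a'$ are consecutive in~$A$, all the $a'-a-1$ letters with value between them appear earlier in~$\pi$.
The corresponding factor is therefore~$t$ if~$a'-a \le k$ and~$-1$ otherwise, so that the last product is~$(-1)^{c(A)-1} t^{|A|-c(A)}$.
The other product only depends on the relative order of~$\pi(1), \dots, \pi(m)$, and its sum over these orders is~$F_m(t)$.
We obtain
\[
F_n(t) = \sum_{\varnothing \ne A \subseteq [n]} (-1)^{c(A)-1} \, t^{|A|-c(A)} \, F_{n-|A|}(t),
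\]
which is the first formula.

For~$t = 0$, only the sets~$A$ whose elements differ pairwise by more than~$k$ contribute, and $\binom{n-k(j-1)}{j}$ of them have size~$j$.
Finally, the matrix of the statement has ones on its subdiagonal and zeros below.
Expanding along the last column shows that its determinant satisfies the same recurrence as~$a_n$.
\end{proof}

\begin{example}
The first values of~$a_n$ are
\[
\begin{array}{c|rrrrrrrr}
k \backslash n & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\
\hline
1 & 1 & 2 & 5 & 14 & 42 & 132 & 429 & 1430 \\
2 & 1 & 2 & 6 & 22 & 92 & 420 & 2042 & 10404 \\
3 & 1 & 2 & 6 & 24 & 114 & 612 & 3600 & 22680 \\
4 & 1 & 2 & 6 & 24 & 120 & 696 & 4512 & 31920
\end{array}
\]
For~$k = 2$, we have~$F_2 = 2+t$, $F_3 = 6+6t+t^2$, $F_4 = 22+33t+13t^2+t^3$, and
\[
F_5 = 5F_4 + (7t-3)F_3 + (8t^2-2t)F_2 + 5t^3 + t^4 = 92 + 185t + 118t^2 + 25t^3 + t^4.
\]
\end{example}

\begin{remark}
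No comparable formula should be expected for the acyclic pipe dreams of an arbitrary permutation.
Indeed, consider the permutation obtained by adding $n$ fixed points in front of some~$\omega \in \fS_n$.
The rewriting rule of~\cite{BCCP} then contracts nothing, so that the acyclic pipe dreams are in bijection with the weak order interval~$[e,\omega]$.
Computing the size of this interval is \#P-complete~\cite{DittmerPak}.
\end{remark}

\section{Asymptotic enumeration}
\label{sec:asymptotics}

In this section, we prove Theorem~\ref{thm:B}.
We first find the order of magnitude of~$F_n(t)$ by comparison with a family of trees (Section~\ref{subsec:magnitude}).
We then establish a functional equation (Section~\ref{subsec:equation}), from which we read the dominant singularity (Section~\ref{subsec:singularity}).

We fix~$z := 1+t > 0$, and we write~$H_n := H_n(z)$ and~$H(y) := \sum_{n \ge 0} H_n y^n$.
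We also set
\[
\psi(u) := 1 + z(u^k-1),
\qquad
X(u) := \frac{u-1}{\psi(u)}
\qquad\text{and}\qquad
Y(u) := \frac{u-1}{u \, \psi(u)}.
\]
As a polynomial in~$u-1$, the product~$u \, \psi(u)$ has degree~$k+1$, positive coefficients, and constant term~$1$.
Hence $Y$ has a unique critical point~$u_\circ$ on~$(1,\infty)$, where it reaches its maximum~$\rho := 1/\mu_k(t)$.
Let~$U(y) = \sum_{n \ge 0} g_n y^n$ be the power series defined by
\[
U = 1 + y \, U \psi(U).
\]
The singular inversion theorem for simple varieties of trees~\cite[Thm.~VI.6]{FlajoletSedgewick} ensures that
\begin{itemize}
\item $U$ has radius of convergence~$\rho$, with~$U(\rho) = u_\circ$, and is analytic at any other point of modulus~$\rho$,
\item near~$\rho$, it is an analytic function of~$\sqrt{1-y/\rho}$, of the form~$u_\circ - \kappa \sqrt{1-y/\rho} + \cdots$ with~$\kappa > 0$,
\item $g_n \sim \frac{\kappa}{2\sqrt{\pi}} \, \rho^{-n} n^{-3/2}$.
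\end{itemize}

\subsection{Order of magnitude}
\label{subsec:magnitude}

\begin{proposition}
\label{prop:magnitude}
There is a constant~$c > 0$ such that~$c \, g_n \le H_n \le g_n$ for all~$n$.
\end{proposition}

The \defn{weight} of a sequence~$d$ is~$z^{\asc(d)}$.
We start by dropping the condition~$d_i < i$.

\begin{lemma}
\label{lem:free}
For~$p \ge 0$, the generating function by length and weight of the slow sequences which are empty or have first entry less than~$p$ is~$U(y)^p$.
\end{lemma}

\begin{proof}
Call~$U_p$ this generating function, so that~$U_0 = 1$.
For~$p \ge 1$, cut a sequence just before its first zero, or at its end if it has none.
The cut is not at an ascent.
The first part has positive entries, and is counted by~$U_{p-1}$ once we subtract~$1$ from them.
The second part is counted by~$U_1$.
Hence~$U_p = U_1^p$.

A non-empty sequence counted by~$U_1$ consists of a zero, a maximal block of positive entries, and a sequence counted by~$U_1$.
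The block is either empty, or starts with an entry at most~$k$ and creates an ascent.
Therefore~$U_1 = 1 + y \big( 1 + z(U_k-1) \big) U_1$, and~$U_1 = U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:magnitude}]
The upper bound is Lemma~\ref{lem:free} with~$p = 1$.
For the lower bound, fix an integer~$L \ge 0$.
We say that a slow sequence of length~$n$ starting with~$0$ is \defn{high} if~$d_j \ge j+L$ for some~$j$.
We will show that high sequences are rare when $L$ is large.
Below, $C_1, C_2, \dots$ only depend on~$k$ and~$z$.

We have~$g_m \le C_1 \rho^{-m} (m+1)^{-3/2}$.
In a decomposition of~$m$ into $p$ non-negative parts, a largest part~$m'$ satisfies~$m'+1 \ge (m+1)/p$.
Since~$U(\rho) = u_\circ > 1$, this gives
\begin{equation}
\label{eq:tail}
[y^m] \, U(y)^p \le C_1 \, p^{5/2} \, u_\circ^p \, \rho^{-m} (m+1)^{-3/2}.
\end{equation}
Let~$P_j(h)$ be the total weight of the slow sequences of length~$j$ with first entry~$0$ and last entry~$h$.
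Forgetting that the entries are non-negative, we get for any~$\theta > 1$ that
\begin{equation}
\label{eq:head}
\sum_{h \ge 0} P_j(h) \, \theta^h \le \Big( \sum_{\delta \le 0} \theta^\delta + z \sum_{\delta = 1}^k \theta^\delta \Big)^{j-1} = Y(\theta)^{1-j}.
\end{equation}
Since~$Y'(u_\circ) = 0$, we can fix~$\varepsilon > 0$ such that~$\theta := u_\circ e^{3\varepsilon}$ satisfies~$Y(\theta) \ge \rho e^{-\varepsilon}$.

By Lemma~\ref{lem:free}, the total weight of the high sequences of length~$n$ is at most
\[
\max(1,z) \sum_{j = 1}^n \sum_{h \ge j+L} P_j(h) \; [y^{n-j}] \, U(y)^{h+k+1}.
\]
For~$h \ge j+L$, we have~$(h+k+1)^{5/2} u_\circ^{h+k+1} \le C_2 \, \theta^h e^{-2\varepsilon(j+L)}$.
Moreover~$j(n-j+1) \ge n$.
By~\eqref{eq:tail} and~\eqref{eq:head}, this total weight is thus at most
\[
C_3 \, \rho^{-n} n^{-3/2} \, e^{-2\varepsilon L} \sum_{j \ge 1} j^{3/2} e^{-\varepsilon j} \le C_4 \, e^{-2\varepsilon L} g_n.
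\]
Choose~$L$ such that~$C_4 \, e^{-2\varepsilon L} \le 1/2$.
Adding $L$ zeros in front of a sequence which is not high gives a slow inversion sequence of the same weight.
Hence~$H_{n+L} \ge g_n/2$.
The result follows since all~$H_n$ are positive and~$g_{n+L}/g_n$ is bounded.
\end{proof}

In particular, $H(y)$ has radius of convergence~$\rho$.

\subsection{Functional equation}
\label{subsec:equation}

Consider the polynomials
\[
D(x,u) := 1 - u + x \, \psi(u)
\qquad\text{and}\qquad
Q(u) := u \big( \psi(u) - (u-1) \psi'(u) \big),
\]
and the rational function
\[
K(x,u) := \frac{1}{1-u} \Big( 1 - \frac{x}{D(x,u)} \Big) = \frac{1 - xz(1 + u + \dots + u^{k-1})}{D(x,u)}.
\]
For~$x \ne 0$, the roots of~$D(x,\cdot)$ are the solutions of~$X(v) = x$.
For such a root~$v$ with~$|x| < \rho |v|$, define
\[
r(x,v) := - \Res_{u = v} \frac{H(x/u) \, K(x,u)}{u}.
\]

\begin{proposition}
\label{prop:equation}
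For all small enough~$x \ne 0$, we have~$\sum_v r(x,v) = 1$, where $v$ ranges over the distinct roots of~$D(x,\cdot)$.
Moreover, $r(x,v) = H(Y(v))/Q(v)$ whenever $v$ is a simple root.
\end{proposition}

\begin{proof}
We first claim that
\[
K(x,u) = \sum_{n \ge 0} \sum_{A \subseteq [n]} (-1)^{c(A)} \, t^{|A|-c(A)} \, x^{|A|} u^{n-|A|}.
\]
Indeed, the empty sets contribute~$1/(1-u)$.
For a non-empty set~$A$, the smallest element contributes~$-x$, and the integers below~$\min A$ and above~$\max A$ contribute~$1/(1-u)^2$.
Each further element of~$A$ contributes, together with the gap which precedes it,
\[
x \Big( t \, \frac{1-u^k}{1-u} - \frac{u^k}{1-u} \Big) = - \frac{x \, \psi(u)}{1-u}.
\]
Summing the geometric series proves the claim.

Theorem~\ref{thm:A} now reads~$\sum_{m \ge 0} H_m \, x^m \, [u^m] K(x,u) = 1$.
For small~$x$, all roots of~$D(x,\cdot)$ have modulus greater than~$1/2$, and this becomes
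\[
\frac{1}{2\pi i} \oint_{|u| = 1/2} \frac{H(x/u) \, K(x,u)}{u} \, du = 1.
\]
The integrand is meromorphic outside the circle and is~$O(u^{-2})$ at infinity.
The first statement thus follows from the residue theorem.
At a simple root~$v$, the numerator of~$K$ equals~$x/(v-1) = 1/\psi(v)$, and~$-\partial_u D(x,v) = 1 - (v-1)\psi'(v)/\psi(v)$.
As~$x/v = Y(v)$, this gives the second statement.
\end{proof}

\begin{example}
\label{exm:associahedron2}
For~$k = 1$, there is a single root and~$Q(u) = u$, so that~$H = U$.
We recover the quadratic equation for the face numbers of the associahedra of Example~\ref{exm:associahedron1}.
For~$k = 2$ and~$z = 1$, the two roots are~$u$ and~$u/(u-1)$, and we obtain for~$u$ close to~$1$ that
\[
H \Big( \frac{u-1}{u^3} \Big) = u^2(2-u) + (u-1)^3 \, H \Big( \frac{(u-1)^2}{u^3} \Big).
\]
\end{example}

\subsection{Dominant singularity}
\label{subsec:singularity}

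One root dominates the equation of Proposition~\ref{prop:equation}.
To see it, we use the following factorization, valid whenever~$D(x,u) = 0$:
\begin{equation}
\label{eq:factorization}
D(x,v) = (v-u) \Big( xz \sum_{i = 0}^{k-1} v^i u^{k-1-i} - 1 \Big).
\end{equation}

\begin{lemma}
\label{lem:roots}
Let~$0 < |y| \le \rho$, $u := U(y)$ and~$x := yu$.
Then~$x \ne 0$, the point~$u$ is a simple root of~$D(x,\cdot)$, and any other root~$v$ satisfies~$|v| > |u|$, hence~$|x| < \rho |v|$.
\end{lemma}

\begin{proof}
The equation defining~$U$ shows that~$u \ne 0$ and~$D(x,u) = 0$.
As $U$ has non-negative coefficients, we have~$|u| \le u_\circ$.
The condition~$Y'(u_\circ) = 0$ reads~$\rho \big( \psi(u_\circ) + u_\circ \psi'(u_\circ) \big) = 1$.
For~$|v| \le |u|$, we thus get
\[
\Big| xz \sum_{i = 0}^{k-1} v^i u^{k-1-i} \Big| \le \rho \, u_\circ \psi'(u_\circ) = 1 - \rho \, \psi(u_\circ) < 1,
\]
so that the second factor in~\eqref{eq:factorization} does not vanish.
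\end{proof}

\begin{proposition}
\label{prop:singularity}
There is a function~$\Gamma$, holomorphic on a neighborhood of~$\{U(y) \mid 0 < |y| \le \rho\}$, such that~$H(y) = \Gamma(U(y))$ for~$0 < |y| < \rho$.
Moreover, $H_n/g_n$ tends to~$\Gamma'(u_\circ)$, and~$\Gamma'(u_\circ) > 0$.
\end{proposition}

\begin{proof}
Consider the open set of the complex numbers~$u$ such that~$x := X(u)$ is finite and non-zero, $u$ is a simple root of~$D(x,\cdot)$, and all other roots~$v$ satisfy~$|x| < \rho |v|$.
By Lemma~\ref{lem:roots}, it contains~$U(y)$ for~$0 < |y| \le \rho$.
On this set, define
\[
\Gamma(u) := Q(u) \Big( 1 - \sum_{v \ne u} r(X(u),v) \Big),
\]
where the sum is over the other roots.
This sum is locally an integral over a fixed contour surrounding these roots, so $\Gamma$ is holomorphic even where some of them collide.
Proposition~\ref{prop:equation} gives~$H(y) = \Gamma(U(y))$ for small~$y \ne 0$, hence on the whole punctured disk.

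It follows that $H$ is analytic at each point~$y \ne \rho$ of modulus~$\rho$.
Near~$\rho$, it is an analytic function of~$\sqrt{1-y/\rho}$, of the form
\[
H(y) = \Gamma(u_\circ) - \kappa \, \Gamma'(u_\circ) \sqrt{1-y/\rho} + \cdots.
\]
The transfer theorems of singularity analysis~\cite[Chap.~VI]{FlajoletSedgewick} then yield~$H_n = \big( \Gamma'(u_\circ) + o(1) \big) \, g_n$.
The limit is positive by Proposition~\ref{prop:magnitude}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first statement follows from Propositions~\ref{prop:faces} and~\ref{prop:singularity}, with the constant~$\gamma_k(t) = \kappa \, \Gamma'(u_\circ) / (2\sqrt{\pi})$.
For~$t = 0$, the function~$u^{k+1}/(u-1)$ is minimal at~$u_\circ = (k+1)/k$, where it equals~$(k+1)^{k+1}/k^k$.
\end{proof}

\begin{example}
For~$t = 0$, the number~$g_n$ is the Fuss--Catalan number~$\frac{1}{kn+1}\binom{(k+1)n}{n}$.
For~$k = 2$, Example~\ref{exm:associahedron2} shows that~$a_n/g_n$ tends to~$\frac{3}{4} \big( H(\frac{2}{27}) - 1 \big) + \frac{1}{54} H'(\frac{2}{27}) \approx 0.093$.
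Taking~$t = 1$ instead, we find that the total number of faces has growth rate~$3+2\sqrt{2}$ for~$k = 1$, and~$5+3\sqrt{3}$ for~$k = 2$.
\end{example}

As an application, we measure how far the brick polytope is from being simple.

\begin{corollary}
For fixed~$k$, the average vertex degree of~$\Brick_{k,n}$ is asymptotic to~$2 \big( 1 - (\frac{k}{k+1})^k \big) \, n$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:faces}, this average is~$2 H_n'(1)/H_n(1)$.
The functions~$s \mapsto \frac{1}{n} \log H_n(e^s)$ are convex.
By Theorem~\ref{thm:B}, they converge pointwise to the differentiable function~$s \mapsto \log \mu_k(e^s-1)$, so their derivatives converge as well.
At~$s = 0$, the limit is~$\mu_k'(0)/\mu_k(0) = 1 - u_\circ^{-k}$ with~$u_\circ = (k+1)/k$.
\end{proof}

\section{Nature of the generating function}
\label{sec:nature}

We now assume that~$k \ge 2$ and~$z = 1$, so that~$H(y) = \sum_n a_n y^n$ and
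\[
X(u) = \frac{u-1}{u^k},
\qquad
Y(u) = \frac{u-1}{u^{k+1}}
\qquad\text{and}\qquad
Q(u) = u^k \big( k - (k-1)u \big).
\]
To prove Theorem~\ref{thm:C}, we follow $H$ around its branch point~$\rho$ and back towards the origin (Section~\ref{subsec:secondBranch}).
We then show that this second branch meets the first one infinitely often (Section~\ref{subsec:zeros}).

\subsection{The second branch}
\label{subsec:secondBranch}

On~$(1,\infty)$, each of the functions $X$ and~$Y$ tends to~$0$ at both ends and has a single critical point, which is a non-degenerate maximum.
These critical points are~$u_\star := k/(k-1)$ for~$X$ and~$u_\circ = (k+1)/k < u_\star$ for~$Y$.
There are thus two decreasing analytic involutions~$\sigma$ and~$\tau$ of~$(1,\infty)$ such that
\[
X \circ \sigma = X
\qquad\text{and}\qquad
Y \circ \tau = Y.
\]
Their only fixed points are~$u_\star$ and~$u_\circ$ respectively.

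\begin{lemma}
\label{lem:orbit}
The sequence~$b_j := (\sigma\tau)^j(u_\circ)$ is increasing and tends to infinity.
\end{lemma}

\begin{proof}
If~$\sigma(u) = \tau(u) = v$, then~$v = X(v)/Y(v) = X(u)/Y(u) = u$, which is impossible since~$u_\star \ne u_\circ$.
As~$\sigma(u_\circ) > u_\circ = \tau(u_\circ)$, we obtain that~$\sigma > \tau$ everywhere.
Applying~$\sigma$ shows that~$\sigma\tau(u) > u$ for all~$u$.
The sequence is therefore increasing, and a finite limit would be a fixed point of~$\sigma\tau$.
\end{proof}

Recall from Proposition~\ref{prop:singularity} that the function~$\Gamma$ coincides with~$H \circ Y$ on~$(1,u_\circ)$, is analytic at~$u_\circ$, and satisfies~$\Gamma'(u_\circ) > 0$.

\begin{proposition}
\label{prop:continuation}
The function~$\Gamma$ extends analytically along~$(1,\infty)$.
Moreover, there is an analytic function~$R$ on~$(1,\infty)$ such that~$R \circ \sigma = R$ and
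\begin{equation}
\label{eq:twoTerms}
\frac{\Gamma(u)}{Q(u)} + \frac{\Gamma(\tau\sigma(u))}{Q(\sigma(u))} = R(u)
\qquad\text{for all } u \ne u_\star.
\end{equation}
\end{proposition}

\begin{proof}
Let~$u > 1$ and~$x := X(u)$, and denote by~$u_1 \le u_\star \le u_2$ the two numbers~$u$ and~$\sigma(u)$.
As $D(x,\cdot)$ has positive second derivative on~$(0,\infty)$, these are all its positive roots, counted with multiplicity.
By~\eqref{eq:factorization}, the polynomial~$xz \sum_i v^i u_1^{k-1-i}$ takes the value~$1$ at~$v = u_2$ and at each of the $k-2$ remaining roots.
Since its coefficients are positive, each remaining root~$v$ has modulus at least~$u_2$, so that
\[
|x/v| \le Y(u_2) \le Y(u_\star) < \rho.
\]
We can thus define~$R(u) := 1 - \sum_v r(x,v)$, where the sum is over the distinct remaining roots.
These roots never meet~$u_1$ and~$u_2$, so the sum is again locally a contour integral and $R$ is analytic.
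It only depends on~$x$, so that~$R \circ \sigma = R$.

For~$u$ close to~$1$, we have~$\tau\sigma(u) < u_\circ$, hence~$H(Y(\sigma(u))) = \Gamma(\tau\sigma(u))$.
Proposition~\ref{prop:equation} then gives~\eqref{eq:twoTerms} for such~$u$, that is,
\[
\Gamma(u) = Q(u) R(u) - \frac{Q(u)}{Q(\sigma(u))} \, \Gamma(\tau\sigma(u)).
\]
The quotient~$Q/(Q \circ \sigma)$ is analytic on~$(1,\infty)$, since its numerator and its denominator only vanish at~$u_\star$, both to order one.
If $\Gamma$ is analytic on~$(1,b_j)$, then the right hand side is analytic on~$(1,b_{j+1})$ and extends~$\Gamma$.
We conclude by induction on~$j$ and Lemma~\ref{lem:orbit}.
\end{proof}

\subsection{Infinitely many zeros}
\label{subsec:zeros}

The difference between the two branches of~$H$ is measured by the analytic function~$\Omega := \Gamma - \Gamma \circ \tau$ on~$(1,\infty)$.

\begin{lemma}
\label{lem:zeros}
The function~$\Omega$ is not identically zero, but it vanishes at~$b_j$ for all~$j \ge 0$.
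\end{lemma}

\begin{proof}
As~$\tau'(u_\circ) = -1$, we have~$\Omega'(u_\circ) = 2 \, \Gamma'(u_\circ) \ne 0$.
Subtracting the equations~\eqref{eq:twoTerms} at~$u$ and at~$\sigma(u)$ gives
\[
\frac{\Omega(u)}{Q(u)} = \frac{\Omega(\sigma(u))}{Q(\sigma(u))}
\qquad\text{for all } u \ne u_\star.
\]
The set of zeros of~$\Omega$ is therefore stable under~$\sigma$.
It is also stable under~$\tau$ since~$\Omega \circ \tau = -\Omega$, and it contains~$u_\circ$.
\end{proof}

Our last ingredient is a classical theorem on $G$-functions, which combines results of Y.~Andr\'e, D.~and G.~Chudnovsky, and N.~Katz, see~\cite{Andre, DGS}.

\begin{theorem}
\label{thm:Gfunctions}
Let~$f(y)$ be a D-finite power series with integer coefficients and positive radius of convergence.
Then a non-zero linear differential operator of minimal order with polynomial coefficients annihilating~$f$ is Fuchsian, with rational exponents at every point.
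\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $H$ is D-finite, and let~$\mathcal{L}$ be an operator of minimal order annihilating it.
The substitution~$y = Y(u)$ transforms~$\mathcal{L}$ into an operator with rational coefficients in~$u$.
This operator annihilates~$\Gamma$ on~$(1,u_\circ)$, hence on~$(1,\infty)$ by analytic continuation.

For~$0 < y < \rho$, let~$V(y)$ be the unique~$u > u_\circ$ such that~$Y(u) = y$.
Then
\[
W(y) := \Omega(V(y)) = \Gamma(V(y)) - H(y)
\]
is annihilated by~$\mathcal{L}$.
By Lemmas~\ref{lem:orbit} and~\ref{lem:zeros}, this analytic function is not identically zero, and vanishes at the points~$Y(b_j)$ for~$j \ge 1$, which tend to~$0$.

On the other hand, Theorem~\ref{thm:Gfunctions} implies that for small~$y > 0$, the function~$W$ is a finite sum of terms~$y^\alpha (\log y)^m f(y)$, where $\alpha$ is rational, $m$ is a non-negative integer, and $f$ is holomorphic at~$0$.
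A non-zero sum of this form is asymptotic to a non-zero multiple of a single monomial~$y^\alpha (\log y)^m$ as $y$ tends to~$0$.
Hence $W$ does not vanish for small~$y > 0$, a contradiction.

The last two claims follow since algebraic series are D-finite, as are the generating functions of the sequences satisfying a linear recurrence of bounded order with polynomial coefficients.
\end{proof}

\begin{remark}
Theorem~\ref{thm:C} also shows that the Hilbert series of the Hopf algebra of acyclic $k$-twists~\cite{Pilaud} is transcendental for~$k \ge 2$, and that the generating function of the rooted tandem duplication trees of~\cite{GHJM, YangZhang} is not D-finite.
\end{remark}

\end{document}
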